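\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Single--Ion Diffusion and the Prepeak in Sodium Silicate Melts and Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact connection between the prepeak of sodium silicates and the motion of individual sodium ions. For interacting ions that hop via vacancies on one connected network of sites, the incoherent intermediate scattering function approaches the coherent Na--Na function divided by $n(4\pi Dt)^{3/2}$, where $n$ is the ion density and $D$ the tracer diffusion coefficient. This holds in a frozen matrix and throughout the slow relaxation of its energy landscape. For general reversible diffusive dynamics the elastic part of this expression is a lower bound. The bound is attained precisely when each ion reproduces the common sodium pattern, and it can be exceeded $M$--fold by $M$ separate networks. The incoherent signal thus contains the structure factor of the diffusion channels and tests their connectivity, which static data cannot do.
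\end{abstract}

\pacs{61.20.Lc,61.43.Fs,66.30.H-}

\maketitle

In sodium silicate melts and glasses the sodium ions diffuse orders of magnitude faster than the silicon and oxygen atoms. The usual explanation is that they move along channels in the Si--O matrix \cite{Gre85,JuKJ01}. Meyer {\it et al.}~\cite{Mey04} observed a prepeak at $q_1\simeq0.9$\,\AA$^{-1}$ in the elastic neutron intensity, traced it by simulation to sodium rich regions, and identified these regions with a percolating network of diffusion channels. This identification rests on snapshots and on an agreement of length scales. As Lammert and Heuer \cite{LaHe04} pointed out, it is not obvious, because a structure factor describes all the ions while pathways are picked out by their motion. What is missing is a relation that ties the prepeak to the motion of an individual ion and that fails if the channels are not connected.

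Here, we derive such a relation. Let $F_s(q,t)$ and $S(q,t)$ be the incoherent and the coherent Na--Na intermediate scattering functions, both normalized per sodium ion. For one connected network we show that, at long times and at any fixed resolution in $q$,
\begin{equation}
F_s(q,t)\simeq\frac{S(q,t)}{n\,(4\pi Dt)^{3/2}}\;.
\label{law}
\end{equation}
The prepeak therefore reappears in the single--ion dynamics, with no adjustable parameter, and lasts as long as the structure that causes it. We first obtain bounds that need no model of the pathways. Then we prove Eq.~(\ref{law}) for interacting ions in a disordered matrix and show how it changes when there are several networks.

We consider an infinite sample whose state $X_t$ is a stationary Markov process with detailed balance. The equilibrium distribution is isotropic, translation invariant and ergodic under translations. The ions are identical, have positions ${\bf r}_j(t)$, and keep a minimal distance, which we set equal to 2 by the choice of the length unit. In this general setting the interactions are otherwise arbitrary and the matrix may move.

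For Eq.~(\ref{law}) we specialize to the vacancy mechanism found in simulations \cite{LKH03}. The ions occupy fixed sites, at least 2 apart, that are joined by bonds. Sites, bonds and any other frozen disorder are part of $X$. We make three assumptions.

(a) The sites form one network of bounded mesh. That is, there is a constant $R$ such that every ball of radius $R$ contains a site, no bond is longer than $R$, and two sites at distance $r$ are joined by a chain of at most $Rr$ bonds.

(b) An ion can hop to any vacant site that is one or two bonds away. The rates lie between two positive constants and depend arbitrarily on the state within a finite distance. In equilibrium the probability that a site is occupied, given everything else, lies in $[p,1-p]$ for some $p>0$.

(c) Each site carries a matrix variable with finitely many values, on which site energies and barriers may depend. It changes at bounded, locally determined rates divided by $\tau\ge1$.

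The generator is ${\cal L}={\cal L}_0+{\cal L}_1/\tau$, where the hops ${\cal L}_0$ and the matrix moves ${\cal L}_1$ obey detailed balance for the same equilibrium. The process is the standard one built from these rates, with the bounded local functions as a core \cite{Lig85}. The glass corresponds to $\tau=\infty$ and the melt to large $\tau$. Neither the disorder nor the interactions need be weak.

The quantities of interest are the two scattering functions at finite resolution. Let $h({\bf r})$ be a bounded real window that vanishes for $r>a$, and put $H=\sum_jh({\bf r}_j)$. We define
\begin{align}
F_s^h(t)&=\frac1n\Big\langle\sum_jh({\bf r}_j(0))\,h({\bf r}_j(t))\Big\rangle ,\nonumber\\
S^h(t)&=\frac1n\big\langle H(X_0)H(X_t)\big\rangle .
\label{def}
\end{align}
These are the integrals of $F_s(q,t)$ and $S(q,t)$ against $|\hat h({\bf q})|^2d^3q/(2\pi)^3$. We may concentrate $|\hat h|^2$ in an arbitrarily narrow range around $q_1$, and $\hat h(0)=0$ removes the forward scattering. The minimal distance gives $\sum_j|h({\bf r}_j)|\le K$ for a constant $K$.

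For quantities $f_j(X)$ attached to the ions we write $(f,g)=\langle\sum_jf_jg_j\rangle$, $\|f\|^2=(f,f)$ and $(P_tf)_j=\langle f_j(X_t)|X_0\rangle$, where the label follows its ion. By detailed balance $P_t$ is a self--adjoint contraction. Put $u_j(t)=\langle h({\bf r}_j(t))|X_0\rangle$, which is the probability cloud of ion $j$ seen through the window, and $U(t)=\sum_ju_j(t)$. Then
\begin{equation}
nF_s^h(2t)=\|u(t)\|^2,\qquad nS^h(2t)=\langle U(t)^2\rangle .
\label{norms}
\end{equation}
By the spectral theorem $U(t)$ converges in mean square to a conserved quantity $U_\infty$, the time average of $H$. Hence $S^h(\infty)=\langle U_\infty^2\rangle/n=\langle U_\infty H\rangle/n$ is the elastic Na--Na intensity.

A first bound holds in the general setting at all times. Split $U$ into the ions that start within a distance $\varrho>a$ of the origin, of which there are at most $N_\varrho$, and the rest. The first part has mean square at most $N_\varrho\|u\|^2$. The second part is bounded by $K$, and its mean modulus is at most $n\|h\|_1w_t$, where $w_t$ is the probability of a displacement larger than $\varrho-a$ in time $t$. The triangle inequality gives
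\begin{equation}
\sqrt{S^h(2t)}\le\sqrt{N_\varrho F_s^h(2t)}+\sqrt{K\|h\|_1w_t}\;.
\label{finite}
\end{equation}
If all ions were confined to pockets of diameter $\varrho-a$, then $w_t=0$ and $S^h/F_s^h$ could never exceed $N_\varrho$. A larger ratio at any one time excludes this.

The bound has a sharp long--time form. Suppose that the displacement of an ion, divided by $\sqrt t$, becomes Gaussian with variance $2D>0$ per component, also when the initial state is weighted by a bounded function. Such limits are known for wide classes of reversible systems \cite{KiVa86,DFGW89}, and we verify this one below for the hopping model. With $G_t({\bf r})=(4\pi Dt)^{-3/2}e^{-r^2/4Dt}$ and $\bar u_j(t)=U_\infty G_t({\bf r}_j(0))/n$, we find the sum rule
\begin{equation}
nF_s^h(2t)=\frac{S^h(\infty)}{(8\pi Dt)^{3/2}}+\|u(t)-\bar u(t)\|^2+o(t^{-3/2}) .
\label{sum}
\end{equation}
To derive it we reverse time and use that $U_\infty$ is conserved:
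\begin{align*}
n(u,\bar u)&=\Big\langle U_\infty\sum_jh({\bf r}_j(0))\,G_t({\bf r}_j(t))\Big\rangle\\
&=G_{2t}(0)\,\big[\langle U_\infty H\rangle+o(1)\big].
\end{align*}
The second line is the Gaussian limit, since $t^{3/2}G_t({\bf r})=G_1({\bf r}/\sqrt t)$ is a bounded continuous function and $\int G_t^2=G_{2t}(0)$. By the spatial ergodic theorem $\sum_jG_t({\bf r}_j)^2/G_{2t}(0)$ converges boundedly to $n$, so that $n\|\bar u\|^2=G_{2t}(0)[\langle U_\infty^2\rangle+o(1)]$. Expanding $\|u-\bar u\|^2$ yields Eq.~(\ref{sum}).

For $S^h(\infty)>0$ it follows that the ratio
\begin{equation}
Q(t)=n(4\pi Dt)^{3/2}\,F_s^h(t)/S^h(\infty)
\end{equation}
satisfies $\liminf Q\ge1$. An elastic Na--Na prepeak thus forces a power law tail on the incoherent function, and no stretched exponential can describe its final decay. Moreover, $Q\to1$ if and only if $\|u-\bar u\|^2=o(t^{-3/2})$. This says that the cloud of a single ion equals the frozen pattern of all the ions times a smooth envelope, which is the precise sense in which the prepeak is the structure factor of the pathways.

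We now turn to the hopping model. Our main result is that under (a)--(c) the tracer diffusion coefficient $D$ of the frozen matrix is positive, and that for every window $h$
\begin{equation}
\lim_{t,\tau\to\infty}\Big[n(4\pi Dt)^{3/2}F_s^h(t)-S^h(t)\Big]=0 .
\label{main}
\end{equation}
The two limits may be taken in any manner. With $\tau=\infty$ we obtain $Q\to1$, and with $t/\tau$ fixed we cover the structural relaxation. The proof has five steps. In them $C$ and $c$ denote positive constants that depend only on the model and on $h$.

(i) We first estimate the cost of interchanging two ions. Suppose that a ball of radius $\ell\ge1$ contains both of them and a vacancy. By (a) the two ions are joined by a chain of at most $C\ell$ bonds, and their interchange is a product of at most $C\ell$ transpositions across bonds of this chain. The transposition of an ion with a vacancy is a hop, and that of two vacancies does nothing.

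To transpose two ions on bonded sites $y$ and $y'$, take a shortest chain from $\{y,y'\}$ to a vacancy, which has at most $C\ell$ bonds. Move the vacancy along it to a site $v$ bonded to, say, $y$. Perform the hops $y\to v$, $y'\to y$ and $v\to y'$, and move the vacancy back. Altogether the interchange takes at most $C\ell^2$ hops within a distance $C\ell$, and it restores all other ions.

Let ${\cal E}(f)=\frac12\langle\sum_{j,b}c_b(\Delta_bf_j)^2\rangle$ be the Dirichlet form of the hops, where the hop $b$ has rate $c_b$ and changes $f_j$ by $\Delta_bf_j$. For $z\in{\mathbb Z}^3$ let $\tilde f(z)$ be the value of $f$ at the ion nearest to $z$. Let $\ell(z)$ be the smallest positive integer radius of a ball around $z$ that contains an ion and a vacancy. For a lattice neighbor $z'$ of $z$, the ions nearest to $z$ and $z'$ lie within $\ell(z)+2$ of $z$. Hence $\nabla\tilde f=\tilde f(z')-\tilde f(z)$ is a sum of increments of $f$ along a sequence of hops as above.

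For given sites and bonds and $\ell(z)=\ell$, there are at most $e^{C\ell^2\ln(\ell+1)}$ such sequences. Each acts one--to--one on configurations and, by (b), changes their weight by at most $e^{C\ell^2}$. By the Cauchy--Schwarz inequality,
\[
\big\langle{\bf 1}_{\ell(z)=\ell}\,(\nabla\tilde f)^2\big\rangle\le e^{C\ell^2\ln(\ell+1)}\,{\cal E}_{z,C\ell}(f),
\]
where ${\cal E}_{z,C\ell}$ contains only the hops within $C\ell$ of $z$. We multiply by $W=e^{-\ell(z)^{5/2}}$ and sum over $\ell$ and over all lattice edges. Each hop is counted at most $C\ell^3$ times for a given $\ell$, so the sum over $\ell$ converges:
\begin{equation}
\Big\langle\sum_{\rm edges}W\,(\nabla\tilde f)^2\Big\rangle\le C\,{\cal E}(f).
\label{edge}
\end{equation}

(ii) Next we divide space into cubes $B$, each made of $L^3$ unit cells centered on lattice points. We call a cube good if it holds $N_B\ge cL^3$ ions and if $\sum1/W\le CL$ along each of its $3L^2$ lattice rows. For suitable $c$ and $C$, the probability of a bad cube vanishes faster than any power of $L$.

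Indeed, by (b) the occupied and the vacant sites each dominate a subset in which sites are selected independently with probability $p$. This gives the claim for $N_B$. Further, $1/W$ is at most the sum of two terms, one decreasing in the occupied set and one in the vacant set, so it suffices to treat independent subsets. For these the radius exceeds $m$ with probability at most $Ce^{-cm^3}$. Thus $1/W$ has bounded moments of all orders, and the radius may be cut off at $\ln L$ with an error probability smaller than any power of $L$. The terms of a row then split into $O(\ln L)$ families of independent variables. The row sum has mean $O(L)$ and $2k$th central moment $O((L\ln L)^k)$ for every $k$, and Markov's inequality gives the claim.

Let $\Pi$ be the orthogonal projection that replaces $f_j$ by its mean over the ions of the cube if the cube is good, and by zero otherwise. Because of the minimal distance, every ion is the nearest ion to the center of its own unit cell. The sum of squared deviations of $f_j$ in a cube is therefore at most that of $\tilde f$. The latter is at most the sum of the squared deviations within all rows. Along a row the squared oscillation of $\tilde f$ is at most $(\sum1/W)(\sum W(\nabla\tilde f)^2)$. Using Eq.~(\ref{edge}), we arrive at
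\begin{equation}
\|f-\Pi f\|^2\le CL^2{\cal E}(f)+\Big\langle\sum_{j\ {\rm in\ bad\ cubes}}f_j^2\Big\rangle .
\label{poinc}
\end{equation}

(iii) We apply this to $f=u(t)$ with $L=\lceil\varepsilon\sqrt t\,\rceil$ and $0<\varepsilon<1$. The matrix moves only add to the Dirichlet form, so the spectral theorem gives ${\cal E}(u(t))\le\|u(t/2)\|^2/t$. An ion travels farther than $Ct$ with probability at most $e^{-t}$, and only $O(t^3)$ cubes are closer than that. Hence the bad cubes contribute $O(t^{-3})$ to $\langle\sum_j|u_j|\rangle$, and likewise to $\langle\sum_ju_j^2\rangle$. Since $\sum_j|u_j|\le K$, we also have $\|\Pi u\|^2\le K^2/cL^3$.

For $t\ge t_0(\varepsilon)$ the function $y(t)=t^{3/2}\|u(t)\|^2$ thus obeys
\[
y(t)\le C\varepsilon^2\,y(t/2)+C\varepsilon^{-3}.
\]
Fixing a small $\varepsilon$ shows that $y$ is bounded. Returning to Eq.~(\ref{poinc}) with any $\varepsilon$ and $t\ge t_0(\varepsilon)$, we get, uniformly in $\tau$,
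\begin{equation}
\|u(t)\|^2\le Ct^{-3/2},\quad\|u(t)-\Pi u(t)\|^2\le C\varepsilon^2t^{-3/2}.
\label{nash}
\end{equation}

(iv) We also need Fick's law for marked ions. Let $[g]$ be the average per ion of a function $g$ of the state seen from that ion. Let ${\cal D}_0(g)=\frac12[\sum_bc_b(\Delta_bg)^2]$ and ${\cal D}_1(g)$ be the corresponding Dirichlet forms of ${\cal L}_0$ and ${\cal L}_1$. If ${\cal D}_0(g)=0$, then by (i) $g$ has the same value for all ions. It is then translation invariant and hence constant. So the hops alone are ergodic as seen from an ion.

Following Ref.~\cite{KiVa86} we put $D=\inf{\cal D}_0(x+\chi)$, where $x$ is a Cartesian coordinate of the ion and $\chi$ runs over bounded local functions. Pick $\psi=x+\chi$ with ${\cal D}_0(\psi)\le D+\eta^2$. Varying $\chi$ gives ${\cal D}_0(g,\psi)^2\le\eta^2{\cal D}_0(g)$. The drift $V={\cal L}\psi$ therefore satisfies
\[
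[gV]^2\le A\,({\cal D}_0+{\cal D}_1/\tau)(g),\qquad A=\eta^2+{\cal D}_1(\chi)/\tau ,
\]
for all $g$. For a reversible process such a bound implies $[(\int_0^tV\,ds)^2]\le2At$ \cite{KiVa86}. Thus the displacement differs from the martingale $\psi(t)-\psi(0)-\int_0^tV\,ds$ by a term of mean square at most $4At+8\max\chi^2$. The same argument with $\chi=0$ bounds the mean squared displacement by $Ct$.

Choose such a martingale for each Cartesian direction. Up to $O(t/\tau)$, their predictable covariations are time integrals of bounded local functions. By isotropy the means of these functions are $2D\delta_{\alpha\beta}+O(\eta)$. The time average of a centered function $g$ has variance at most $2[g(1-t{\cal L})^{-1}g]$, by the spectral theorem. This bound can only grow when ${\cal L}$ is replaced by ${\cal L}_0$, and it then tends to zero by ergodicity. The covariations divided by $t$ therefore converge in probability as $t,\tau\to\infty$.

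Now draw two ions at random from a cube with side of order $\sqrt t$. Their martingales jump together only while the ions are within a fixed distance, and each ion has a bounded number of such neighbors. Their mutual covariation thus has mean modulus $O(t^{-1/2})$. Martingales with bounded jumps whose covariations divided by $t$ converge in probability to constants become, after division by $\sqrt t$, jointly Gaussian with these covariances \cite{EtKu86}. We let $\eta\to0$ last and conclude that the two rescaled displacements become independent Gaussians of variance $2D$ per component. A bounded weight on the initial state does not change this, since it preserves both the martingale property and convergence in probability.

It follows that $D>0$. Otherwise, for $\tau=\infty$, $h\ge0$ and any $\lambda>0$, the ions that start within $\lambda\sqrt t$ of the origin would asymptotically carry all of $\langle\sum_ju_j\rangle=n\|h\|_1$. By Eq.~(\ref{nash}) and the Cauchy--Schwarz inequality they carry at most $C\lambda^{3/2}$, which is a contradiction for small $\lambda$.

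Let $N_{BB'}$ count the ions that are in $B$ at time 0 and in $B'$ at time $t$, for cubes that converge after division by $\sqrt t$. The Gaussian limit for pairs and the spatial ergodic theorem give the first two moments of $t^{-3/2}N_{BB'}$ and show that its variance vanishes. Since $N_B/L^3\to n$, we have in probability
\begin{equation}
\kappa_{BB'}\equiv\frac{t^{3/2}N_{BB'}}{N_B(X_0)\,N_{B'}(X_t)}\to\frac{\bar G_{BB'}}{n},
\label{fick}
\end{equation}
where $\bar G_{BB'}$ is the mean of $G_1({\bf r}-{\bf r}')$ over the rescaled cubes.

(v) Finally, write $t=t'+2s$ with $s=\delta t$ and $\delta<1/4$, and take $L=\lceil\varepsilon\sqrt s\,\rceil$. We have $nF_s^h(t)=(u(s),P_{t'}u(s))$. By Eq.~(\ref{nash}), replacing both factors $u(s)$ by $\Pi u(s)$ costs at most $C\varepsilon s^{-3/2}$. Let $m_B=\sum_{j\in B}u_j(s)$ for good cubes and $m_B=0$ for bad ones. With $\kappa_{BB'}$ taken at time $t'$,
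\begin{equation}
t'^{3/2}(\Pi u,P_{t'}\Pi u)=\sum_{B,B'}\big\langle m_B(X_0)\,m_{B'}(X_{t'})\,\kappa_{BB'}\big\rangle .
\label{blocks}
\end{equation}
If $d_B$ is the largest distance of $B$ from the origin, the bound on the mean squared displacement gives, for large $s$,
\begin{equation}
\sum_B|m_B|\le K,\qquad\Big\langle\sum_B|m_B|\,d_B\Big\rangle\le C\sqrt s\,.
\label{mass}
\end{equation}

For good cubes $\kappa_{BB'}\le t'^{3/2}/cL^3$, which is bounded at fixed $\varepsilon$ and $\delta$. By Eq.~(\ref{mass}) a fixed finite set of cubes thus accounts for the sum (\ref{blocks}) to any desired accuracy, and Eq.~(\ref{fick}) allows us to replace $\kappa_{BB'}$ by $\bar G_{BB'}/n$. Because $|\bar G_{BB'}-G_1(0)|\le C(d_B+d_{B'})/\sqrt{t'}$, a further replacement by $G_1(0)/n$ costs at most $C\sqrt\delta$.

The two sums over cubes now decouple. Each equals $U(s)$ up to the negligible bad cubes, and the correlation of $U(s)$ over the time $t'$ is exactly $nS^h(t)$. Hence
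\[
\limsup\big|nt'^{3/2}F_s^h(t)-G_1(0)S^h(t)\big|\le C\big(\varepsilon\delta^{-3/2}+\delta^{1/2}\big).
\]
Letting $\varepsilon\to0$ and then $\delta\to0$ proves Eq.~(\ref{main}).

The amplitude in Eq.~(\ref{main}) is sensitive to connectivity. Suppose that in a frozen matrix the sites fall into $M$ networks, each obeying (a). Ions on different networks interact but do not hop from one to another. The proof applies to each network, with the hops on the others included in ${\cal L}_0$. Let network $\alpha$ hold a fraction $x_\alpha$ of the ions and contribute $U_\alpha$ to $U_\infty$. If all networks have the same $D$, adding their contributions to $F_s^h$ gives
\begin{equation}
Q\to\frac{\sum_\alpha\langle U_\alpha^2\rangle/x_\alpha}{\langle U_\infty^2\rangle}
=1+\sum_\alpha\frac{\langle(U_\alpha-x_\alpha U_\infty)^2\rangle}{x_\alpha\langle U_\infty^2\rangle}.
\label{count}
\end{equation}
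For equally populated networks whose patterns at $q_1$ are uncorrelated, the limit is $M$. For a window narrower than the site spacing, $U_\alpha U_\beta=0$ holds identically for $\alpha\ne\beta$. The limit is then at least $1/\max x_\alpha$, and exactly $M$ for equal populations. Within this class, $Q\to1$ for all windows if and only if there is a single network.

No static measurement can make this distinction. Take two statistically equivalent networks in a Gibbs state, and add bonds between their nearby sites, with rates that obey detailed balance. The equilibrium distribution is unchanged, and so are all snapshots and all static partial structure factors. Yet for a narrow window the limit of $Q$ drops from 2 to 1.

For neutron scattering, Eq.~(\ref{main}) offers access to a quantity that is otherwise hidden. In the coherent signal the prepeak is partly cancelled among six partial structure factors \cite{Mey04}, and sodium has no second stable isotope for substitution. The incoherent signal comes from sodium alone. For one network in a frozen matrix, the spectrum $S_{\rm inc}^h(\omega)=\pi^{-1}\int_0^\infty F_s^h(t)\cos\omega t\,dt$ has the cusp
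\begin{equation}
S^h_{\rm inc}(0)-S^h_{\rm inc}(\omega)\simeq\sqrt{\frac{2|\omega|}{\pi}}\;\frac{S^h(\infty)}{n(4\pi D)^{3/2}}
\end{equation}
as $\omega\to0$. This follows from Eq.~(\ref{main}) and $\int_0^\infty t^{-3/2}(1-\cos t)\,dt=\sqrt{2\pi}$. The strength of the cusp traces out the elastic Na--Na structure factor.

The asymptote is not small. Sodium trisilicate at 2.2\,g/cm$^3$ has $n=0.011$\,\AA$^{-3}$, so that $n(4\pi Dt)^{3/2}\approx15$ at $Dt=10$\,\AA$^2$. Equation~(\ref{law}) then gives about $0.065\,S(q_1,t)$, whereas diffusion in a uniform medium would leave $e^{-q_1^2Dt}\approx3\times10^{-4}$.

Horbach {\it et al.}~\cite{HoKB02} found by simulation that the incoherent sodium function decays much faster than the coherent one, which relaxes with the matrix. Kargl {\it et al.}~\cite{Kar06} observed this decoupling with neutrons and took it as a signature of channels, and Voigtmann and Horbach \cite{VoHo06} reproduced it qualitatively with mode--coupling theory. Equation~(\ref{main}) fixes its size: the ratio of the two functions is the number of ions in the diffusion volume $(4\pi Dt)^{3/2}$. Very recently, simulations have confirmed the prepeak and the hopping of sodium with a machine--learned potential \cite{Shi26}, and have mapped short--time pathways in a lithium silicate \cite{Igu26}. These studies do not relate the two scattering functions.

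For independent particles the picture behind Eq.~(\ref{law}) is known. Mitra {\it et al.}~\cite{Mit92} proposed an ansatz that expresses the propagator in a porous medium through the structure factor of the pore space. Local limit theorems support this picture for single random walks \cite{BaHa09}, and algebraic tails appear in approximate theories of random potentials \cite{Kra17}. For interacting particles, Giunti {\it et al.}~\cite{GGM19} proved diffusive upper bounds for a tagged particle in the exclusion process on a regular lattice, where there is no prepeak. Like their proof, step (iii) follows Nash \cite{Nas58}. Step (iv) adapts Ref.~\cite{KiVa86} and the theory of color diffusion \cite{Qua92}, and Eq.~(\ref{sum}) refines the familiar lower bound on return probabilities from a central limit theorem. To our knowledge, the sum rule, the exact law for interacting ions in a disordered and relaxing matrix, and the count of networks are new.

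The results have limits. They assume Markov rather than Newtonian dynamics, and Eq.~(\ref{main}) further assumes fixed sites and interactions of finite range. We have no useful bound on the time at which the asymptote sets in, and weak links between pockets will delay it. The theory takes the sodium pattern as given and does not predict $q_1$. It concerns where an ion is found, rather than which bonds carry most of the current. We report no new data, and the value of $Q$ for real sodium silicates remains to be determined, most directly in simulations, where both functions are available.

In conclusion, the identification of the prepeak with the diffusion channels can be stated as an exact law and derived for interacting ions. On one connected network, the probability cloud of each ion reproduces the sodium pattern that causes the prepeak. The incoherent scattering function then follows the coherent one, reduced by the factor $n(4\pi Dt)^{3/2}$, even while the matrix relaxes. Separate networks with a common diffusion coefficient enhance this amplitude by a calculable amount, so that the connectivity of the channels becomes a quantitative question for scattering functions.

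\end{document}
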